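\documentclass[journal,11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{Complexity of Linear Interference Alignment: A Proof Without Dummy Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a MIMO interference channel with given channel matrices and linear transceivers. Razaviyayn, Sanjabi and Luo proved that it is NP-hard to maximize the total degrees of freedom (DoF), and also NP-hard to decide whether a prescribed DoF tuple is achievable when all nodes have three or more antennas. Their proof uses two reductions, one of which attaches eleven dummy users to each vertex of a graph in order to make the beamformers discrete. We obtain both statements from a single reduction with no dummy users and no discretization step. The cross channels simply record which literals occur in which clauses of a 3-SAT formula, and a satisfying assignment is recovered by picking any nonzero coordinate of each beamformer. We also give a short proof of their companion theorem, that achievability is decidable in polynomial time when no node has more than two antennas.
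\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider several transmitter--receiver pairs that communicate at the same time over the same band. With multiple antennas, the transmitters can try to steer their signals so that the interference at each receiver occupies a small subspace, leaving the other dimensions to the desired signal. This strategy is called \textit{interference alignment} \cite{CJ}, and the number of interference-free streams that a user obtains is its DoF. Feasibility of alignment for generic channel matrices is studied in \cite{RLL,BCT,GBS}. Our subject is the computational problem in which the matrices are part of the input.

The basic results on this problem are due to Razaviyayn, Sanjabi and Luo \cite{RSL}. They reduce maximum independent set to total DoF maximization, and 3-colorability to the achievability of a given tuple. The second reduction proceeds in two stages. First, each vertex receives eleven dummy users of two kinds, and a counting argument shows that these confine the beamformer of the vertex to the three coordinate axes. The axes then serve as colors, and a further set of links encodes the edges. In a study of leakage minimization, Liu, Dai and Luo \cite{LDL} later showed that checking perfect alignment is strongly NP-hard already with two antennas at one end of each link and three at the other. Discretization by auxiliary users also appears in hardness proofs for neighboring problems. The reduction for max-min fairness in \cite{RHL} uses five users per Boolean variable, and the reduction for spectrum management in \cite{Liu} uses two. Each needs a lemma that classifies the optimal strategies of such a group.

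In this paper, we prove the hardness theorem of \cite{RSL} without any discretization. If a cross channel matrix has only one nonzero entry, no cancellation can occur across it, and zero forcing just says that one of two particular antennas is unused. It is then harmless for a node to use several antennas, because we may pick any one of them. As a result, one user per variable and one per clause are enough to encode 3-SAT, and no lemma about the shape of the solutions is required. By giving the direct channels rank one, we make the same instance settle total DoF maximization as well.

Several ingredients have precedents. The two-antenna dummy receivers of \cite{RSL} already hear different transmitters on different antennas; our clause receivers do this with three. Variable users and clause users occur in \cite{RHL,Liu}. Letting each clause select one of its literals goes back to Karp's reduction to the clique problem \cite{Karp}, and hardness at dimensions two and three is also known for quantum satisfiability \cite{Nagaj}. The contribution here is the proof: we claim no novelty for the statements or for the antenna range. We did not have access to the proof in \cite{LDL}, so our comparison of proofs is with \cite{RSL,RHL,Liu}.

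We also shorten the proof in \cite{RSL} that the two-antenna case is tractable. We keep its spanning trees and its reduction to 2-SAT; a similar propagation along full rank constraints is used for quantum 2-SAT \cite{Bravyi}. Its ten groups of clauses, and the case distinctions that produce them, are replaced by two rules.

\section{System Model}
\label{sec:model}

There are $K$ users. User $k$ has $M_k$ transmit antennas and $N_k$ receive antennas, and $\bH_{kj}\in\mathbb{C}^{N_k\times M_j}$ is the channel from transmitter $j$ to receiver $k$. We call $\bH_{kk}$ a \textit{direct} channel and $\bH_{kj}$, $j\neq k$, a \textit{cross} channel. As input to an algorithm, the gains have rational real and imaginary parts written in binary.

User $k$ sends a vector $\mathbf{s}_k$ of $d_k$ streams through a beamformer $\bV_k\in\mathbb{C}^{M_k\times d_k}$. Its receiver applies $\bU_k\in\mathbb{C}^{N_k\times d_k}$ and, with noise $\mathbf{n}_k$, obtains
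\[
\hat{\mathbf{s}}_k=\sum_{j=1}^K\bU_k^T\bH_{kj}\bV_j\mathbf{s}_j+\bU_k^T\mathbf{n}_k .
\]
The DoF tuple $(d_1,\ldots,d_K)$ is \textit{achievable} if there are beamformers such that, for every $k$,
\begin{align}
&\bU_k^T\bH_{kj}\bV_j=\mathbf{0}\qquad\text{for all } j\neq k, \label{eq:zf}\\
&\rank\left(\bU_k^T\bH_{kk}\bV_k\right)=d_k. \label{eq:rank}
\end{align}
An antenna whose gains are all zero does not enter these conditions. Adding such antennas therefore leaves the set of achievable tuples unchanged.

\section{NP-Hardness of Linear Interference Alignment}
\label{sec:hard}

This section treats the hard case first and the two-antenna case afterwards. The two proofs are independent. Our first statement contains \cite[Theorem~1]{RSL}.

\begin{thm}\label{thm:hard}
The following problems are NP-hard for $K$-user MIMO interference channels with at least three antennas at every node:
\begin{enumerate}
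\item[(i)] maximizing $\sum_{k=1}^K d_k$ subject to \eqref{eq:zf}--\eqref{eq:rank};
\item[(ii)] deciding whether a given tuple $(d_1,\ldots,d_K)$ is achievable.
\end{enumerate}
In fact, for any fixed $M\ge2$ and $N\ge3$, both are NP-hard when $M_k=M$ and $N_k=N$ for all $k$ and every gain is $0$ or $1$.
\end{thm}

\begin{IEEEproof}
Since antennas with zero gains may be added, it suffices to take $M=2$ and $N=3$. We reduce from 3-SAT, the NP-complete problem of deciding whether a set of clauses with three distinct literals each has a satisfying assignment \cite{GJ}. Clauses that contain both a variable and its negation are always true, and we delete them.

Create one user for each variable and one for each clause. Label the two transmit antennas of variable $x$ with the literals $x$ and $\bar x$, and label the three receive antennas of clause $c$ with the literals of $c$. \textit{Every direct gain is $1$. A cross gain is $1$ if its two antennas carry the same label, and is $0$ otherwise.} This channel is built in polynomial time.

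The direct channels have rank one, so \eqref{eq:rank} forces $d_k\le1$. Hence the maximum in (i) equals $K$ exactly when $(1,\ldots,1)$ is achievable. Both claims follow if we show that this happens exactly when the formula is satisfiable. For this tuple the beamformers are vectors $\bu_k,\bv_k$. Each cross channel has at most one nonzero entry, so, with coordinates indexed by labels, \eqref{eq:zf} reads
\begin{equation}\label{eq:key}
\bu_c(\ell)\,\bv_x(\ell)=0\qquad\text{whenever $\ell\in\{x,\bar x\}$ is a literal of the clause $c$.}
\end{equation}

Given a satisfying assignment, let each node put weight $1$ on a single antenna: transmitter $x$ on its false literal, receiver $c$ on one of its true literals, and every other node on any antenna. Then \eqref{eq:key} holds because no literal is both true and false, and \eqref{eq:rank} holds because $\bu_k^T\bH_{kk}\bv_k=1$.

Conversely, suppose that \eqref{eq:rank} and \eqref{eq:key} hold, so that all beamformers are nonzero. For each variable $x$, pick a literal $\ell\in\{x,\bar x\}$ with $\bv_x(\ell)\neq0$, and assign $x$ so that this literal is false. Each clause $c$ has a literal $\ell$ with $\bu_c(\ell)\ne0$. By \eqref{eq:key} this literal was not picked, so it is true.
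\end{IEEEproof}

To illustrate the construction, the nonzero cross channels into the receiver of $c=x\vee\bar y\vee z$ are
\[
\bH_{cx}=\begin{bmatrix}1&0\\0&0\\0&0\end{bmatrix},\qquad
\bH_{cy}=\begin{bmatrix}0&0\\0&1\\0&0\end{bmatrix},\qquad
\bH_{cz}=\begin{bmatrix}0&0\\0&0\\1&0\end{bmatrix}.
\]
The interference fills all three receive dimensions precisely when the transmit antennas $x$, $\bar y$ and $z$ are all in use.

We add two remarks, neither of which is needed for Theorem~\ref{thm:hard}. First, the hardness of (ii) does not depend on rank-deficient direct channels. Take $M=N=3$, keep the cross gains above, and set every $\bH_{kk}=\bI$. Add one user with direct channel $\bI$ that demands three streams, and let its first receive antenna hear, with gain $1$, the third transmit antenna of every variable. Its receive beamformer must be invertible, so the third coordinate of every $\bv_x$ vanishes and the converse argument applies unchanged. In the forward direction, each original user selects the same antenna index at both ends, and the new user takes identity beamformers. Second, problem (i) is hard even with single antennas, by the following observation from \cite{RSL}. If the matrix of scalar gains is the identity plus the adjacency matrix of a graph, then the achievable tuples are exactly the indicator vectors of its independent sets.

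The proof of Theorem~\ref{thm:hard} turns three receive antennas into a clause with three literals. With only two antennas per node the problem reduces to 2-SAT, as was shown in \cite[Theorem~2]{RSL}. The reason is that, once the invertible cross channels have been eliminated, every equation in \eqref{eq:zf} splits into at most two linear factors.

\begin{thm}\label{thm:easy}
If $M_k\le 2$ and $N_k\le2$ for all $k$, then one can decide in polynomial time whether a given tuple $(d_1,\ldots,d_K)$ is achievable.
\end{thm}

\begin{IEEEproof}
Delete the users with $d_k=0$, and add antennas with zero gains so that all channels are $2\times2$. Reject if $d_k>\rank\bH_{kk}$ for some $k$. If $d_k=2$, then $\bU_k$ and $\bV_k$ must be invertible. Multiplying a beamformer on the right by an invertible matrix preserves \eqref{eq:zf}--\eqref{eq:rank}, so we may fix $\bU_k=\bV_k=\bI$, and \eqref{eq:rank} then holds for this user. The remaining unknowns are the nonzero vectors $\bu_k,\bv_k\in\mathbb{C}^2$ of the users with $d_k=1$, each of which matters only up to scale. They must satisfy the scalar equations in \eqref{eq:zf} and the conditions
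\[
f_k:=\bu_k^T\bH_{kk}\bv_k\neq0 .
\]

\textit{Eliminating the invertible links.} Join the unknowns $\bu_k$ and $\bv_j$, $j\ne k$, by an edge if $\bH_{kj}$ is invertible. The equation of such an edge says that $\bu_k$ is proportional to $\bR\bH_{kj}\bv_j$, or equivalently that $\bv_j$ is proportional to $\bR\bH_{kj}^T\bu_k$, where
$\bR=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$.
Choose a rooted spanning tree in each connected component. Following the tree edges, replace each unknown by $\bP\bw$, where $\bw$ is its root and $\bP$ is a product of fewer than $2K$ of these invertible matrices. This preserves solvability, and the new coefficients have polynomial length. Discard the equations that now hold identically. Reject if an equation sets a nonzero constant equal to zero, or if some $f_k$ is the zero polynomial.

The two ends of an invertible link have the same root. Hence the left side of each remaining equation is a linear or quadratic form in one root, or a bilinear form of rank one in two roots. Over $\mathbb{C}$ it is therefore a product of at most two nonzero linear forms, each in a single root. Such a factor vanishes exactly when its root $\bw$ lies on a certain line $L\subset\mathbb{C}^2$ through the origin. Call the statement ``$\bw\in L$'' an \textit{atom}. To \textit{substitute} this atom is to set $\bw$ equal to the vector of $L$ whose first nonzero coordinate is $1$.

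\textit{Reducing to 2-SAT.} Take one Boolean variable for each distinct atom, and form the following clauses:
\begin{enumerate}
\item[(a)] for each equation, the disjunction of its one or two atoms;
\item[(b)] $\bar\alpha\vee\bar\beta$ for any atoms $\alpha,\beta$, possibly equal, that place the same root on different lines, or whose substitution turns some $f_k$ into the zero polynomial.
\end{enumerate}
A solution of the alignment problem gives each atom a truth value. These values satisfy (a), and they satisfy (b) because the roots are nonzero and each $f_k$ is homogeneous in each root.

Conversely, given a satisfying assignment, substitute all its true atoms. By (b), there is at most one for each root. By (a), every equation now holds, whatever values the other roots take. Each $f_k$ involves at most two roots, so it is affected by at most two of the substitutions, and by (b) it remains a nonzero polynomial. The product of the $f_k$ is thus a nonzero polynomial, possibly constant, in the other roots. Any point at which it does not vanish gives a solution of \eqref{eq:zf}--\eqref{eq:rank}.

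There are $O(K^2)$ atoms and $O(K^4)$ clauses. By the quadratic formula, each atom is described using at most one square root of an element of $\mathbb{Q}(\mathrm{i})$ of polynomial length. Each test on a pair of atoms is therefore an exact computation in an extension of $\mathbb{Q}(\mathrm{i})$ of degree at most four, and takes polynomial time. Finally, satisfiability of clauses with at most two literals is decidable in linear time \cite{APT}.
\end{IEEEproof}

\end{document}
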